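\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of the sharp concentration estimates for radial Dirichlet and Neumann solutions near criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grossi, Salda\~na, and Tavares found the exact rates and constants, as $\eps\to0$, for the zeros, critical points, extremal values, and slopes at the zeros of the radial solutions of $-\Delta u=|u|^{\frac{4}{n-2}-\eps}u$ in a ball, under Dirichlet or Neumann conditions. We give a short, self-contained proof of their theorems. It follows two scalar quantities along one solution of an initial value problem, and it rests on three differential identities, Gronwall's lemma, and dominated convergence. No energy estimate and no earlier asymptotic result is needed, not even for the positive solution.
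\end{abstract}

\section{Introduction}

Let $B$ be the unit ball of $\R^n$, $n\geq3$, and let $\eps\in(0,\frac4{n-2})$. This note concerns the classical radial solutions of
\begin{align}\label{eq}
-\Delta u_\eps=|u_\eps|^{\frac4{n-2}-\eps}u_\eps\quad\text{in }B
\end{align}
subject to the Dirichlet condition
\begin{align}\label{dbc}
u_\eps=0\quad\text{on }\partial B
\end{align}
or to the Neumann condition
\begin{align}\label{nbc}
\partial_r u_\eps=0\quad\text{on }\partial B,
\end{align}
and the way they concentrate at the origin as $\eps\to0$.

\medskip

For the \emph{positive} solution of the \emph{Dirichlet problem}, the sharp asymptotics are due to Atkinson and Peletier \cite{AP87}. Proofs by PDE methods and extensions to general domains followed in \cite{BP89,H91,R89}. \emph{Sign-changing} solutions shaped as towers of bubbles were constructed by Lyapunov--Schmidt reduction in \cite{CD06,PW07}. Starting from the energy of these towers, De Marchis, Ianni, and Pacella \cite{DIP17} showed that a radial solution converges, after rescaling, to the standard bubble in each nodal region. Amadori and Gladiali \cite{AG18} gave another proof of this fact, which covers the H\'enon equation and does not presuppose the tower shape.

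The complete list of rates and constants, for any number of zeros and also for the \emph{Neumann problem}, was obtained by Grossi, Salda\~na, and Tavares \cite{GST}. Our purpose is to give a simpler proof of their result.

\medskip

We regard radial functions as functions of $r=|x|$, and a zero is called \emph{interior} if it lies in $(0,1)$. The notation $f\sim g$ means $f=(1+o(1))g$ as $\eps\to0$, with $n$ and all indices fixed. Set
\begin{align*}
\gamma_n:=(n(n-2))^{\frac{n-2}4},\qquad \kappa_n:=\frac{n-2}{4}\,\frac{\Gamma(\frac n2)^2}{\Gamma(n)},\qquad \eta:=\kappa_n\eps .
\end{align*}
The next two statements are Theorems 1.1 and 1.2 of \cite{GST} (we use the numbering of the arXiv version).

\begin{theo}[Dirichlet case]\label{thmD}
Let $m\geq1$ and let $u_\eps$ be a radial solution of \eqref{eq}, \eqref{dbc} with $m-1$ interior zeros. Its critical points $\delta_k$ and zeros $\rho_k$ in $[0,1]$ satisfy
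\[
0=\delta_m<\rho_m<\delta_{m-1}<\dots<\delta_1<\rho_1=1
\]
and, with $c_k:=m^{-\frac12}\frac{(m-k)!}{(m-1)!}$,
\begin{align*}
|u_\eps(\delta_k)|&\sim\gamma_n\,c_k\ \eta^{-\frac{2k-1}2},&&1\leq k\leq m,\\
\delta_k&\sim(m-k)^{\frac1n}\,c_k^{-\frac2{n-2}}\ \eta^{\frac{2(kn-1)}{n(n-2)}},&&1\leq k\leq m-1,\\
|u_\eps'(\rho_k)|&\sim(n-2)\gamma_n\,(m-k+1)^{\frac{n-1}{n-2}}\,c_k^{\frac n{n-2}}\ \eta^{-\frac{2kn-3n+2}{2(n-2)}},&&1\leq k\leq m,\\
\rho_k&\sim(m-k+1)^{-\frac1{n-2}}\,c_k^{-\frac2{n-2}}\ \eta^{\frac{2(k-1)}{n-2}},&&2\leq k\leq m.
\end{align*}
\end{theo}

\begin{theo}[Neumann case]\label{thmN}
Let $m\geq2$ and let $u_\eps$ be a radial solution of \eqref{eq}, \eqref{nbc} with $m-1$ interior zeros. Its critical points $\delta_k$ and zeros $\rho_k$ in $[0,1]$ satisfy
\[
0=\delta_m<\rho_{m-1}<\delta_{m-1}<\dots<\rho_1<\delta_1=1
\]
and, with $\widetilde c_k:=(m-1)^{\frac{n-2}{2n}}\frac{(m-k)!}{(m-1)!}$,
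\begin{align*}
|u_\eps(\delta_k)|&\sim\gamma_n\,\widetilde c_k\ \eta^{-\frac{2kn-3n+2}{2n}},&&1\leq k\leq m,\\
\delta_k&\sim(m-k)^{\frac1n}\,\widetilde c_k^{\,-\frac2{n-2}}\ \eta^{\frac{2(k-1)}{n-2}},&&2\leq k\leq m-1,\\
|u_\eps'(\rho_k)|&\sim(n-2)\gamma_n\,(m-k)^{-\frac1{n-2}}\,\widetilde c_k^{\,\frac n{n-2}}\ \eta^{-\frac{2kn-3n+4}{2(n-2)}},&&1\leq k\leq m-1,\\
\rho_k&\sim(m-k)^{\frac1{n-2}}\,\widetilde c_k^{\,-\frac2{n-2}}\ \eta^{\frac{2kn-2n+2}{n(n-2)}},&&1\leq k\leq m-1.
\end{align*}
\end{theo}

We deduce both theorems by scaling from one statement in the whole space. Throughout, let
\[
\nu:=n-2,\qquad 2^*:=\frac{2n}{\nu},\qquad p:=2^*-1-\eps>1,
\]
and let $w=w_\eps$ be the solution of
\begin{align}\label{ivp}
-(r^{n-1}w')'=n\nu\,r^{n-1}|w|^{p-1}w\quad\text{in }(0,\infty),\qquad w(0)=1,\quad w'(0)=0.
\end{align}

\begin{theo}[Whole space]\label{thmW}
The zeros $r_j$ and critical points $s_j$ of $w$ form an infinite sequence $0=s_0<r_1<s_1<r_2<\cdots$. With $h_j:=j!\,\eta^j$, for every $j\geq1$,
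\begin{align*}
|w(s_j)|\sim h_j,\qquad s_j\sim(j\eta)^{\frac1n}h_j^{-\frac2\nu},\qquad r_j|w'(r_j)|\sim\nu h_j,\qquad r_j\sim(j\eta)^{\frac1\nu}h_j^{-\frac2\nu}.
\end{align*}
\end{theo}

Up to normalization, this is \cite[Corollary 1.6]{GST}, which is derived there from the results in the ball. The behavior away from the origin \cite[Theorem 1.3]{GST} also follows from our proof.

\begin{coro}\label{coro}
Uniformly on compact subsets of $\overline B\setminus\{0\}$, the solutions in Theorems \ref{thmD} and \ref{thmN} satisfy, respectively,
\[
\eta^{-\frac12}|u_\eps(x)|\to\gamma_n\,m^{\frac12}(|x|^{2-n}-1)\qquad\text{and}\qquad
\eta^{-\frac{n-2}{2n}}|u_\eps(x)|\to\gamma_n\,(m-1)^{\frac{n-2}{2n}}.
\]
\end{coro}

Let us compare our argument with that of \cite{GST}, the only other proof of Theorems \ref{thmD} and \ref{thmN} that we know. That proof is an induction alternating between the two boundary conditions, and it imports three substantial results. Its base is the sharp result for the positive solution \cite{AP87,H91}. Its Neumann step is a compactness argument that needs the energy asymptotics in \cite{DIP17}, which rest on the construction in \cite{PW07}. Its Dirichlet step needs the blow-up analysis and the pointwise bounds of \cite{DIP17}. Each step ends by solving a nonlinear system for the unknown rates.

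We keep from \cite{GST} the alternation and the two integral identities used in the Dirichlet step, but we change the quantities on which the induction runs. We follow only a Pohozaev function $P$ and the height $H=w+rw'/\nu$, and we prove that
\begin{align*}
P\sim j\eta\qquad\text{and}\qquad|H|\sim j!\,\eta^j\qquad\text{at both $r_j$ and $s_j$.}
\end{align*}
The three imported results and the nonlinear systems are then unnecessary.
\begin{itemize}
\item The base of the induction is $P(0)=0$, $H(0)=1$.
\item From $r_j$ to $s_j$, the trivial bound $|w|\leq|w(s_j)|$ shows that $P$ and $H$ do not change to leading order. This is the whole Neumann step.
\item The smallness of $P(s_j)$ says precisely that $s_j$ is negligible on the scale of the next bubble. Convergence to that bubble is therefore just continuous dependence on initial data. The positivity of $P$ makes $\log|w|$ concave in $\log r$, which controls the tail. It follows that, from $s_j$ to $r_{j+1}$, $P$ gains $\eta$ and $|H|$ is multiplied by $(j+1)\eta$, to leading order.
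\end{itemize}

Two further ideas have precedents. The monotonicity of $-rw'/w$ is a classical tool in uniqueness proofs for radial solutions, see for instance \cite{K89}. That each bubble changes a Hamiltonian by asymptotically the same amount was shown by Ge, Jing, and Pacard \cite[Section 4]{GJP05} for positive solutions of the slightly supercritical equation. None of the cited results is used below.

\medskip

Section \ref{sec:W} collects the identities satisfied by $w$. The two inductive steps occupy Sections \ref{sec:N} and \ref{sec:D}, and the latter closes with the proofs of the three theorems. Corollary \ref{coro} is proved in Section \ref{sec:R}.

\section{The radial solution in the whole space}\label{sec:W}

Problem \eqref{ivp} has a unique local solution, by the contraction principle. The function $\frac12(w')^2+\frac{n\nu}{p+1}|w|^{p+1}$ has derivative $-\frac{n-1}r(w')^2\leq0$. Hence $w$ is global, and
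\begin{align}\label{max}
|w(r)|\leq|w(s)|\qquad\text{whenever $r\geq s$ and $w'(s)=0$.}
\end{align}
Define
\begin{align*}
H:=w+\frac{rw'}{\nu},\qquad
P:=\frac{r^n(w')^2}{\nu^2}+\frac{r^{n-1}ww'}{\nu}+\frac{2^*}{p+1}\,r^n|w|^{p+1},\qquad
V:=-\frac{rw'}{w},
\end{align*}
the last one where $w\neq0$. Differentiating and using \eqref{ivp}, we get
\begin{align}
H'&=-n\,r\,|w|^{p-1}w,\label{H}\\
P'&=\frac{n\eps}{p+1}\,r^{n-1}|w|^{p+1},\label{P}\\
rV'&=V^2-\nu V+n\nu\,r^2|w|^{p-1}=\frac{\nu^2P}{r^\nu w^2}+n\nu\,\frac{p-1}{p+1}\,r^2|w|^{p-1}.\label{V}
\end{align}
Formula \eqref{P} is the radial Pohozaev identity. It shows that $P$ is increasing and positive in $(0,\infty)$. Part (ii) of the next lemma is well known \cite{N83}, but its proof is short enough to include.

\begin{lemma}\label{lem}
\emph{(i)} On every interval of $(0,\infty)$ where $w\neq0$, $\log|w|$ is a concave function of $\log r$.

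\emph{(ii)} The zeros and critical points of $w$ form an infinite sequence $0=s_0<r_1<s_1<r_2<\cdots$.
\end{lemma}

\begin{proof}
The derivative of $\log|w|$ with respect to $\log r$ is $-V$, and $V'>0$ by \eqref{V}. This gives (i).

Suppose that $w\neq0$ on some half-line contained in $[1,\infty)$. At each of its points, either $r^\nu w^2\leq1$ or $r^2|w|^{p-1}\geq r^{\nu\eps/2}\geq1$. Since $P\geq P(1)>0$ there, \eqref{V} bounds $rV'$ below by a positive constant, and so $V\to\infty$ as $r\to\infty$. For large $r$ we then have $rV'\geq V^2/2$, that is, $(1/V)'\leq-1/(2r)$. This is incompatible with $1/V>0$.

Thus $w$ has arbitrarily large zeros. They are simple, by uniqueness for the Cauchy problem, and hence do not accumulate. By \eqref{ivp}, $r^{n-1}w'$ is strictly monotone on $[0,r_1]$ and on each $[r_j,r_{j+1}]$. Together with Rolle's theorem, this gives (ii).
\end{proof}

At these points the definitions of $H$ and $P$ reduce to
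\begin{align}
H(r_j)&=\frac{r_jw'(r_j)}{\nu},& P(r_j)&=r_j^\nu H(r_j)^2,\label{atr}\\
H(s_j)&=w(s_j),& P(s_j)&=\frac{2^*}{p+1}\,s_j^n\,|H(s_j)|^{p+1}.\label{ats}
\end{align}
So $P$ and $H$ determine everything in Theorem \ref{thmW}. We shall prove by induction that
\begin{align}
P(r_j)&\sim j\eta,& |H(r_j)|&\sim h_j&&\text{for }j\geq1,\tag{$\mathrm D_j$}\\
P(s_j)&\sim j\eta,& |H(s_j)|&\sim h_j&&\text{for }j\geq0,\tag{$\mathrm N_j$}
\end{align}
where $h_j=j!\,\eta^j$. Statement $(\mathrm N_0)$ holds because $P(0)=0$ and $H(0)=1$. To remove $\eps$ from exponents we use that, since $\eps\log\eps\to0$,
\begin{align}\label{exp}
f^{O(\eps)}\to1\qquad\text{if $f\sim c\,\eps^{b}$ for some $c>0$ and $b\in\R$.}
\end{align}

\section{The radial Neumann problem}\label{sec:N}

The function $w$ satisfies a Dirichlet condition at $r_j$ and a Neumann condition at $s_j$. Here we pass from the first radius to the second.

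\begin{prop}\label{propN}
For $j\geq1$, $(\mathrm D_j)$ implies $(\mathrm N_j)$.
\end{prop}

\begin{proof}
Let $a:=|H(r_j)|$ and $M:=|H(s_j)|=|w(s_j)|$. On $(r_j,s_j)$ the functions $w$, $w'$, and $H$ have the same sign, and $|w|\leq M$. Integrating \eqref{P} and using \eqref{ats},
\[
0\leq P(s_j)-P(r_j)\leq\frac{\eps}{p+1}\,s_j^nM^{p+1}=\frac{\eps}{2^*}\,P(s_j).
\]
Hence $P(s_j)\sim P(r_j)\sim j\eta$. Integrating \eqref{H} in the same way we find, for $\eps<1$,
\[
0\leq a-M\leq\frac n2\,s_j^2M^p=\frac n2\big(s_j^nM^{p+1}\big)^{\frac2n}M^{1-\frac{\nu\eps}n}\leq\frac n2\,P(s_j)^{\frac2n}\,a^{1-\frac{\nu\eps}n}.
\]
The right-hand side is $o(a)$, because $P(s_j)\to0$ and $a^\eps\to1$ by \eqref{exp}. Hence $M\sim a\sim h_j$.
\end{proof}

\section{The radial Dirichlet problem}\label{sec:D}

Next we pass from a critical point to the following zero. The case $j=0$ corresponds to the positive Dirichlet solution.

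\begin{prop}\label{propD}
For $j\geq0$, $(\mathrm N_j)$ implies $(\mathrm D_{j+1})$.
\end{prop}

\begin{proof}
Let $M:=|w(s_j)|\sim h_j$, and rescale by setting
\[
\ell:=M^{\frac{1-p}2},\qquad \sigma:=\frac{s_j}{\ell},\qquad \tau:=\frac{r_{j+1}}{\ell},\qquad v(t):=\frac{w(\ell t)}{w(s_j)}\quad\text{for }t\geq\sigma.
\]
By \eqref{exp} and \eqref{ats},
\begin{align}\label{scale}
\ell^nM^{p+1}=M^{\frac{\nu\eps}2}\to1,\qquad\text{and so}\qquad \sigma^n\sim s_j^nM^{p+1}\leq P(s_j)\to0.
\end{align}

\emph{Convergence.} The function $v$ solves the differential equation in \eqref{ivp} with $v(\sigma)=1$ and $v'(\sigma)=0$. Its first zero is $\tau$, and $|v|\leq1$ by \eqref{max}. Integrating twice,
\[
v(t)=1-n\int_\sigma^t\xi\,\big(1-(\xi/t)^\nu\big)\,|v(\xi)|^{p-1}v(\xi)\,d\xi .
\]
The bubble $U(t):=(1+t^2)^{-\nu/2}$ solves \eqref{ivp} for $\eps=0$, so it satisfies the same integral equation with $\sigma=0$ and $\eps=0$. Moreover,
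\[
\big||v|^{p-1}v-U^{p+\eps}\big|\leq p\,|v-U|+\eps\,U^p|\log U|\leq2^*|v-U|+\eps.
\]
Subtracting the two integral equations therefore gives
\[
|v(t)-U(t)|\leq\frac n2(\sigma^2+\eps t^2)+2^*n\int_\sigma^t\xi\,|v(\xi)-U(\xi)|\,d\xi\qquad\text{for }t\geq\sigma.
\]
By Gronwall's lemma, $\max_{[\sigma,T]}|v-U|\to0$ for each fixed $T>0$. Since $U>0$, it follows that $\tau\to\infty$.

\smallskip

\emph{The tail.} Let $g(t):=t^{n+1}v(t)^p$ on $(\sigma,\tau)$. Its pointwise limit $G(t)=t^{n+1}(1+t^2)^{-\frac{n+2}2}$ vanishes at infinity, so we can fix $T>1$ with $G(T)<G(1)$. For small $\eps$ we then have $g(T)<g(1)\leq1$. By Lemma \ref{lem}(i), $\log g$ is concave in $\log t$, and so $g$ decreases on $[T,\tau)$. Consequently,
\begin{align}\label{tail}
t^{n-1}v^{p+1}\leq t^{n-1}v^p\leq t^{-2}\qquad\text{on }[T,\tau).
\end{align}
On $(\sigma,T)$ we have $0<v\leq1$. Dominated convergence and Euler's beta integral now yield
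\begin{align*}
\int_\sigma^\tau t^{n-1}v^{p+1}\,dt&\to\int_0^\infty\frac{t^{n-1}\,dt}{(1+t^2)^n}=\frac{\Gamma(\frac n2)^2}{2\Gamma(n)}=\frac{2\kappa_n}\nu,\\
\int_\sigma^\tau t^{n-1}v^{p}\,dt&\to\int_0^\infty\frac{t^{n-1}\,dt}{(1+t^2)^{\frac{n+2}2}}=\frac1n.
\end{align*}

\emph{Conclusion.} Integrate \eqref{P} and \eqref{ivp} over $(s_j,r_{j+1})$. By \eqref{scale}, and since $\frac n{p+1}\to\frac\nu2$,
\begin{align*}
P(r_{j+1})-P(s_j)&=\frac{n\eps}{p+1}\,\ell^nM^{p+1}\int_\sigma^\tau t^{n-1}v^{p+1}\,dt\sim\eta,\\
r_{j+1}^\nu|H(r_{j+1})|=\frac{r_{j+1}^{n-1}|w'(r_{j+1})|}{\nu}&=n\,\ell^nM^p\int_\sigma^\tau t^{n-1}v^p\,dt\sim\frac1M.
\end{align*}
The first line gives $P(r_{j+1})\sim(j+1)\eta$. The second line and \eqref{atr} then give
\[
|H(r_{j+1})|=\frac{P(r_{j+1})}{r_{j+1}^\nu|H(r_{j+1})|}\sim(j+1)\eta\,M\sim h_{j+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmW}]
The ordering is Lemma \ref{lem}(ii). Starting from $(\mathrm N_0)$, Propositions \ref{propD} and \ref{propN} give $(\mathrm D_j)$ and $(\mathrm N_j)$ for all $j\geq1$. The four formulas follow from \eqref{atr}, \eqref{ats}, and \eqref{exp}.
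\end{proof}

\begin{proof}[Proof of Theorems \ref{thmD} and \ref{thmN}]
By uniqueness for the initial value problem, $u_\eps(0)\neq0$ and
\[
u_\eps(r)=u_\eps(0)\,w(Rr),\qquad\text{where $R>0$ is given by}\quad n\nu R^2=|u_\eps(0)|^{p-1}.
\]
The boundary condition and the number of zeros determine $R$, and we obtain
\begin{align*}
R&=r_m,& \delta_k&=s_{m-k}/R,& \rho_k&=r_{m-k+1}/R&&\text{in the Dirichlet case,}\\
R&=s_{m-1},& \delta_k&=s_{m-k}/R,& \rho_k&=r_{m-k}/R&&\text{in the Neumann case.}
\end{align*}
This proves the orderings. Since $\frac1{p-1}=\frac\nu4+O(\eps)$, Theorem \ref{thmW} and \eqref{exp} show that $|u_\eps(0)|\sim\gamma_nR^{\nu/2}$. In terms of $\mu_j:=R^{\nu/2}h_j$, Theorem \ref{thmW} thus reads
\begin{equation}\label{ball}
\begin{aligned}
|u_\eps(s_j/R)|&\sim\gamma_n\mu_j,&\qquad s_j/R&\sim(j\eta)^{\frac1n}\mu_j^{-\frac2\nu},\\
|u_\eps'(r_j/R)|&\sim\nu\gamma_n(j\eta)^{-\frac1\nu}\mu_j^{\frac n\nu},&\qquad r_j/R&\sim(j\eta)^{\frac1\nu}\mu_j^{-\frac2\nu},
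\end{aligned}
\end{equation}
where the first line also holds for $j=0$.

In the Dirichlet case $R^{\nu/2}\sim(m\eta)^{\frac12}/h_m$, so that
\[
\mu_{m-k}\sim c_k\,\eta^{\frac12-k}\qquad\text{and}\qquad\mu_{m-k+1}\sim(m-k+1)\,c_k\,\eta^{\frac32-k}.
\]
Theorem \ref{thmD} is \eqref{ball} with $j=m-k$ in the first line and $j=m-k+1$ in the second.

In the Neumann case $R^{\nu/2}\sim((m-1)\eta)^{\frac\nu{2n}}/h_{m-1}$, so that
\[
\mu_{m-k}\sim\widetilde c_k\,\eta^{\frac{\nu}{2n}+1-k}.
\]
Theorem \ref{thmN} is \eqref{ball} with $j=m-k$ in both lines.
\end{proof}

\section{Remarks and consequences}\label{sec:R}

\begin{proof}[Proof of Corollary \ref{coro}]
Fix $\theta\in(0,1)$. In the Dirichlet case, take $v$, $\sigma$, and $\tau$ as in the proof of Proposition \ref{propD}, with $j=m-1$. Since $\theta\tau\to\infty$, the bound \eqref{tail} shows that
\[
\frac{r^{n-1}u_\eps'(r)}{u_\eps'(1)}=\frac{\int_\sigma^{r\tau}t^{n-1}v^p\,dt}{\int_\sigma^{\tau}t^{n-1}v^p\,dt}\to1\qquad\text{uniformly for }r\in[\theta,1].
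\]
By Theorem \ref{thmD}, $|u_\eps'(1)|\sim\nu\gamma_n(m\eta)^{1/2}$. Integrating $u_\eps'$ over $(|x|,1)$ gives the first limit.

In the Neumann case, Theorem \ref{thmN} gives $\rho_1\to0$ and $|u_\eps(1)|\sim\gamma_n((m-1)\eta)^{\frac\nu{2n}}\to0$. For small $\eps$ we thus have $|u_\eps|\leq|u_\eps(1)|$ on $[\theta,1]$. Integrating the equation over $(r,1)$,
\[
r^{n-1}|u_\eps'(r)|\leq\tfrac1n|u_\eps(1)|^p=o(|u_\eps(1)|)\qquad\text{for }r\in[\theta,1].
\]
Hence $u_\eps/u_\eps(1)\to1$ uniformly on $[\theta,1]$, which is the second limit.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thmW} never uses that $n$ is an integer, so the theorem holds for every real $n>2$. Noninteger values arise from radial solutions of the H\'enon equation $-\Delta u=|x|^\alpha|u|^{p-1}u$ in dimension $N\geq3$, with $\alpha>0$. After multiplying $u$ by a constant, the change of variable $r\mapsto r^{(2+\alpha)/2}$ leads to the equation in \eqref{ivp} with $n=\frac{2(N+\alpha)}{2+\alpha}$; see \cite[Section 2]{AG18}.
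\end{remark}

\end{document}
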